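# Exact cancellation of crowds in a mixed-memory Minority Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Hart, Hui and Zheng found numerically that mixing two memories in the Minority Game can raise the average winnings $W$. Their approximate theory lets $K$ memories reduce the shortfall $1/2-W$ by a factor of at most $\sqrt K$. We prove that mixing can remove the shortfall altogether. First, for any number $s\ge2$ of strategies per trader, we construct a mixture of memories at most 7 whose winnings tend to the upper limit $1/2$ as the population grows. This holds for a constant initial history, with limiting probability at least $3/4$. Two memories cannot achieve it, except possibly at finitely many compositions. Second, for large $s$ and any prescribed shortest memory, $K$ memories can bring $W$ arbitrarily close to $1/2-4^{-K}$, against $1/4$ for a pure population.

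## 1. Introduction

Traders who read the same record in the same way place the same orders, and they pay for the price movement that follows. How much of this cost disappears if they look back over different time horizons? The Minority Game [1] is the standard setting for the question.

Johnson, Hart, Hui and Zheng [2,3] simulated a population with memories 3 and 6, and found that the average winnings can peak at an intermediate composition. Treating the two groups as independent, they proposed

$$W\approx\frac12-\Big(\sum_m C_m^2x_m^2\Big)^{1/2},\tag{1.1}$$

where $x_m$ is the fraction of traders with memory $m$, and $C_m>0$ measures their crowding. They observed that this underestimates the data, and called for a theory with further correlations. The later crowd–anticrowd treatment [4] retains the independence assumption. With $K$ groups, Eq. (1.1) allows a gain of at most a factor $\sqrt K$ over the shortfall of the best pure population. Fluctuations would thus stay proportional to the number $N$ of traders.

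A long-memory trader is known to profit in a crowded short-memory market [1,5]. The reason is that the outcomes are antipersistent [6], and hence predictable from a longer window [7]. Traders holding strategies of several memories were studied in Ref. [8]. The exact theories of Refs. [9–11] treat a single memory. Crowding can be suppressed by changing the model, through random initial scores [12] or different decision rules [13,14]. We know of no earlier exact solution in which several memories are each held by a finite fraction of the traders.

Here we keep the original rules: real histories, one point per correct prediction, and zero initial scores. We work in the crowded regime, with fixed memories and large $N$. First we solve the game on a region of compositions. There $W$ is linear in the fractions and reaches $1/2$ on the boundary. Second, we ask how many memories this requires. Third, we treat populations with an arbitrary shortest memory.

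## 2. Basic Minority Game

At turns $t=0,1,\dots$, each of an odd number $N$ of traders chooses $+1$ or $-1$. Let $A_t$ be the mean of these choices. The winning outcome is $b_t=-\operatorname{sgn}A_t$. The outcomes at negative times form a given *seed*.

A trader with memory $m$ sees the string $\mu=(b_{t-m},\dots,b_{t-1})$. He holds $s\ge2$ strategies $a=(a_\mu)$, drawn independently and uniformly from $\{\pm1\}^{2^m}$. For $m=0$ the possible strategies are "always buy" and "always sell". He plays the strategy with the most correct predictions so far, taking the first drawn in a tie. The value of $s$ may differ between groups, in which case each group's constants below are evaluated with its own $s$.

The fraction of winners at turn $t$ is $(1-|A_t|)/2$, so

$$W=\tfrac12-\tfrac12\langle|A_t|\rangle .\tag{2.1}$$

The brackets denote the long-time average at fixed $N$. All our bounds hold for both its upper and its lower limit.

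For a given memory, let the *score* $v_\mu$ be the sum of the outcomes that have followed $\mu$ so far. Strategy $a$ has made $(t+a\cdot v)/2$ correct predictions. For fixed $v$, let $G_\mu(v)$ be the expected choice at $\mu$ of a trader with random strategies. Put $\bar A_t=\sum_m x_mG^{(m)}$, with each term evaluated at that group's current string and scores. Finally, let $\gamma_n$ be the expected maximum of $s$ independent averages of $n$ fair signs. For $s=2$, $\gamma_n=\binom{2n}{n}4^{-n}$.

**Lemma 1.**

(a) $\operatorname{sgn}G_\mu(v)=\operatorname{sgn}v_\mu$. If $v_\mu\ne0$ and $v$ has $n$ nonzero components, then $|G_\mu(v)|\ge1-2(1-2^{-n})^s$.

(b) If these $n$ components all equal $\pm1$, then $G_\mu(v)=\gamma_nv_\mu$. The sequence $\gamma_n$ is nonincreasing.

(c) $G$ takes finitely many values. With probability at least $1-Ce^{-N\eta^2/2}$,

$$|A_t-\bar A_t|<\eta\quad\text{for all }t.\tag{2.2}$$

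The constant $C$ depends only on the memories.

*Proof.* (a) Summing over the trader's strategies $a^j$ gives

$$G_\mu=\tfrac12\sum_j\big[P(j\text{ played}\mid a^j_\mu=1)-P(j\text{ played}\mid a^j_\mu=-1)\big].$$

Changing $a^j_\mu$ from $-1$ to $1$ adds $2v_\mu$ to $a^j\cdot v$ and affects no other strategy. Each term therefore vanishes or has the sign of $v_\mu$.

If $v_\mu\neq0$, the term $j=1$ is nonzero. Indeed, with positive probability all the strategies agree away from $\mu$, and those with $j\ge2$ prescribe $\operatorname{sgn}v_\mu$ at $\mu$. The entry $a^1_\mu$ then decides whether strategy 1 is played.

With probability $1-(1-2^{-n})^s$ some strategy matches all the nonzero signs of $v$. The one played then does so too, which gives the lower bound.

(b) The $n$ nonzero numbers $v_\mu G_\mu$ are equal by symmetry, and their sum is $E\max_j a^j\cdot v=n\gamma_n$. An average of $n+1$ signs is the mean of its leave-one-out averages, so convexity of the maximum gives $\gamma_{n+1}\le\gamma_n$.

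(c) A trader's choice depends on $v$ only through the ranking, with ties, that $v$ induces on strategies. There are finitely many combinations of rankings and current strings. For each fixed combination, $A$ is a mean of $N$ independent signs with expectation $\bar A$. Hoeffding's inequality bounds the probability of a deviation of $\eta$ or more by $2e^{-N\eta^2/2}$. Now sum over the combinations. ∎

We work throughout on the event (2.2). On it, $b_t=-\operatorname{sgn}\bar A_t$ whenever $|\bar A_t|\ge\eta$. A bound stated "as $N\to\infty$" holds up to a vanishing error, with probability tending to one.

Ties may instead be broken by coin tosses. Then $G$ is unchanged, and a second use of Hoeffding's inequality gives (2.2) for $t<T$ with probability at least $1-(C+2T)e^{-N\eta^2/8}$. With this change in probability, our results hold for averages over $T$ turns, up to $O(1/T)$.

For a pure population, Lemma 1 recovers known behaviour [6,11]. A nonzero score is reversed at the next occurrence of its string. Hence all scores lie in $\{0,\pm1\}$, and the current score is nonzero on half the turns. As $N\to\infty$,

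$$\tfrac14\le W_{\rm pure}\le\tfrac12-\tfrac14\gamma_{2^m}.\tag{2.3}$$

The upper bound is below $1/2$ for every $s\ge2$, and it tends to $1/4$ as $s\to\infty$.

## 3. Mixed population of traders

Consider a population with memories 0, 1 and finitely many memories $M\ge4$. We will show that the two short-memory groups form crowds on alternate turns, which forces a cycle of period four. The long-memory traders learn this cycle and oppose the crowd at every turn.

To describe their response, fix $k\in\{0,1,2,3\}$. Let $B,R,Z$ be independent fair binomial variables with $4-k$, $k$ and $M$ trials respectively. Put $S=B+R$ and $Y=R+Z$. Among $s$ independent copies, select the one with the largest $S$, breaking ties by the largest $Y$ and then by order. If $B^*$ is its value of $B$, define

$$g_k(M)=\frac{2E[B^*]}{4-k}-1 .$$

Reading $k$ modulo 4, set

$$F_t=\begin{cases}x_0\gamma_1,&t\text{ odd},\\ x_1\gamma_2,&t\text{ even},\end{cases}\qquad\quad\Lambda_t=\sum_{M\ge4}x_M\,g_{t-M}(M).$$

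**Theorem 1.** Let $s\ge2$, and let the seed be $\cdots{+}{+}{+}$.

(a) Suppose $F_t-\Lambda_t\ge\eta>0$ for $t=0,1,2,3$. With probability at least $3/4-Ce^{-N\eta^2/2}$, the outcomes eventually have period four and, to within $\eta/2$,

$$W=\frac12-\frac18\sum_{t=0}^3(F_t-\Lambda_t)=\frac12-\frac{x_0\gamma_1+x_1\gamma_2}{4}+\frac18\sum_{M\ge4}x_M\sum_{k=0}^3g_k(M).\tag{3.1}$$

(b) There is a composition $x^*$ on the memories $\{0,1,4,5,6,7\}$ with $F_t=\Lambda_t$ for all $t$. For each $\lambda\ge1$ and all large $N$, some composition within $O(\lambda/\sqrt N)$ of $x^*$ gives

$$W\ge\frac12-\frac{C'\lambda}{\sqrt N}$$

with probability at least $3/4-Ce^{-\lambda^2/2}$. Here $C'$ depends only on $s$. On the same event, the number of buyers eventually stays within $C'\lambda\sqrt N$ of $N/2$.

The proof needs two properties of $g_k$. The first prevents the long-memory traders from overturning the cycle while they learn it. The second allows their response to be balanced across its four phases.

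**Lemma 2.**

(a) If the copy is selected by maximizing $cS+Y$, with $c\ge0$, its expected value of $B$ is at most $E[B^*]$. Equality holds for $c\ge M+4$.

(b) $g_0(M)\ge g_2(M)$ and $g_1(M)\ge g_3(M)$.

*Proof.* (a) Since $0\le Y\le M+3$, the two selection rules coincide for $c\ge M+4$.

For general $c$, condition on all $s$ pairs $(S,Y)$, which determine both selections. Write $(S,Y)$ for the pair selected in the definition of $g_k$, and $(S',Y')$ for the other. Then $S'\le S$ and $cS'+Y'\ge cS+Y$, so $Y'\ge Y$.

The conditional law of $B$ given $(S,Y)$ is proportional to

$$w(i)=p_B(i)\,p_R(S-i)\,p_Z(Y-S+i),$$

where $p$ denotes the binomial probabilities. Define $w'$ in the same way from $(S',Y')$. Binomial laws are log-concave, so a product $p(y)p(z)$ cannot increase when $y$ and $z$ move apart at fixed sum. Applying this to $p_R$ and $p_Z$ gives

$$w(i)w'(i')\ge w(i')w'(i)\qquad(i>i').$$

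Multiply the difference of the two sides by $i-i'$ and sum. This yields $E[B\mid S,Y]\ge E[B\mid S',Y']$, as required. (This is the classical likelihood-ratio argument; compare Ref. [15].)

(b) The selected value $S^*$ has the same law for all $k$, and $g_0=E[S^*]/2-1$. For $k=2$, exchanging $B$ and $R$ in one copy preserves its law and its $S$. If the version with the smaller $R$ is selected, so is the version with the larger $R$. Hence $E[B^*]\le E[S^*]/2$, which means $g_2\le g_0$.

For $k=1$ and $k=3$, condition on the values of $S$. Call the copies attaining $S^*$ *candidates*, and put $p=S^*/4$. The cases $p=0,1$ contribute equally to $g_1$ and $g_3$. Otherwise a candidate's $R$ takes two adjacent values. The higher value, which we call a bonus, occurs independently with probability $p$ if $k=1$, and $1-p$ if $k=3$.

Let $\theta(q)=q+\phi(q)$ be the probability that the selected candidate has a bonus, when bonuses have probability $q$. The conditional value of $E[B^*]/(4-k)$ is

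$$p-\phi(p)/3\quad(k=1),\qquad\qquad p-\phi(1-p)\quad(k=3).$$

So it suffices to prove $3\phi(1-p)\ge\phi(p)$ for $p=\frac14,\frac12,\frac34$.

The ratio $\theta(q)/q$ is the sum, over candidates, of the chance of selection given a bonus. Similarly $(1-\theta(q))/(1-q)$ is that sum given no bonus. Both are nonincreasing in $q$, because raising $q$ only strengthens the rivals. Thus $\phi(q)/q$ is nonincreasing and $\phi(q)/(1-q)$ is nondecreasing. These two facts settle $p=\frac34$ and $p=\frac14$ respectively. The first, with $\phi(1)=0$, also gives $\phi\ge0$, which settles $p=\frac12$. ∎

*Proof of Theorem 1.*

**The first turns.** Suppose $b_0=+1$. At $t=1$ every group sees the same string again, now with score $1$. So $\bar A_1=\gamma_1\ge\eta$ and $b_1=-1$, and all scores return to zero. If then $b_2=+1$, reverse all signs and restart the clock at $t=2$. Unless $(b_0,b_2)=(+1,-1)$, we may therefore assume that the scores start at zero, that $b_0=-1$, and that the seed is $\cdots{+}{+}{+}{+}$ or $\cdots{-}{-}{-}{+}$.

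The exceptional case requires the zero-score demand to be negative after $\cdots{+}{+}{+}$ and positive after $\cdots{+}{+}{-}$. Given the strategies of the memory-0 traders, these two demands are independent and identically distributed. The exceptional probability is thus an average of numbers of the form $q(1-q)$, and is at most $1/4$.

**The cycle.** We show by induction that $b_0,b_1,\dots$ repeats the block $-,+,+,-$. Assume this holds before turn $t\ge1$. Write $u$ for the memory-0 score and $(v_+,v_-)$ for the memory-1 scores. Direct updating and Lemma 1(b) give the following table.

| $t \bmod 4$ | $b_{t-1}$ | $u$ | $(v_+,v_-)$ | contribution of memories 0, 1 to $\bar A_t$ | required outcome $\hat b_t$ |
|---|---|---|---|---|---|
| 1 | $-$ | $-1$ | $(-1,0)$ | $-x_0\gamma_1$ | $+$ |
| 2 | $+$ | $0$ | $(-1,1)$ | $-x_1\gamma_2$ | $+$ |
| 3 | $+$ | $1$ | $(0,1)$ | $x_0\gamma_1$ | $-$ |
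| 0 | $-$ | $0$ | $(-1,1)$ | $x_1\gamma_2$ | $-$ |

The short memories therefore contribute $-\hat b_tF_t$.

Now take $M\ge4$. From turn $M$ onward this group sees the four strings of the cycle in rotation. In each of them, entries two places apart are opposite. The strings seen at turns $0,\dots,M-1$ are distinct, and none belongs to the cycle:

- Those at turns $2,\dots,M-1$ contain the unique occurrence of ${+}{-}{+}$, each in a different position.
- Those at turns 0 and 1 do not contain it, and they end in different signs. For either seed, each has two equal entries two places apart among its last four.

For $t<M$ the current score is thus zero, and so is the group's mean choice.

For $t=M+4c+k$ with $0\le k\le3$, the $M$ initial strings have each occurred once. Of the cycle strings, $k$ have occurred $c+1$ times. The other $4-k$, including the current one, have occurred $c$ times. Let $Z$, $R$ and $B$ count the entries of a strategy that prescribe the outcome following the string, in these three sets respectively. The strategy has made $Z+(c+1)R+cB=cS+Y$ correct predictions.

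By symmetry among the last $4-k$ strings and Lemma 2(a),

$$\hat b_t\,G^{(M)}\le g_{t-M}(M),$$

with equality once $c\ge M+4$. The case $c=0$ shows that $g_k\ge0$, so the inequality also covers $t<M$.

It follows that $-\hat b_t\bar A_t\ge F_t-\Lambda_t\ge\eta$. Hence $b_t=\hat b_t$, which completes the induction. At all late turns $|A_t|$ is within $\eta$ of $F_t-\Lambda_t$, and Eq. (2.1) gives (a).

**Balancing the crowds.** Put $D_M=g_0(M)-g_2(M)$ and $E_M=g_1(M)-g_3(M)$. Both are nonnegative by Lemma 2(b). For the memories 4 to 7,

$$(\Lambda_0-\Lambda_2,\ \Lambda_1-\Lambda_3)=x_4(D_4,E_4)+x_5(-E_5,D_5)+x_6(-D_6,-E_6)+x_7(E_7,-D_7).$$

The four vectors on the right lie one in each closed quadrant. No linear functional is strictly positive on all of them, so their convex hull contains the origin.

Choose nonnegative $x_4,\dots,x_7$, not all zero, for which the sum vanishes. Put $x_0=\Lambda_1/\gamma_1$ and $x_1=\Lambda_0/\gamma_2$, and normalize. This is $x^*$.

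Each $F_t-\Lambda_t$ is linear in $x$, vanishes at $x^*$, and is positive at $x_0=x_1=\frac12$. Put $\eta=\lambda/\sqrt N$. Move from $x^*$ a suitable distance of order $\eta$ toward that point, and round the group sizes. All four differences then lie between $\eta$ and a constant multiple of $\eta$, and (b) follows. ∎

**Two strategies.** For $s=2$ the solution is explicit. Let $B',R',Z'$ be the differences between the two copies. Separating the event $B'+R'=0$ gives

$$g_k=\gamma_4-\frac{E\big[R'\operatorname{sgn}(R'+Z');\ B'+R'=0\big]}{4-k}.$$

With $\alpha_M=\binom{2M+1}{M}4^{-M}$, we have $E\operatorname{sgn}(1+Z')=\alpha_M$ and $E\operatorname{sgn}(2+Z')=2\alpha_M\frac{M+1}{M+2}$. Therefore

$$128\,(g_0,g_1,g_2,g_3)=(35,35,35,35)-\alpha_M\Big(0,\ 5,\ 10-\frac2{M+2},\ 15\Big).$$

The balance equations hold for $x_5=0$ and $\alpha_4x_4:\alpha_6x_6:\alpha_7x_7=10548:10504:45$. This gives

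$$(x_0,x_1,x_4,x_6,x_7)\approx(0.2205,\ 0.3164,\ 0.2129,\ 0.2490,\ 0.0011).$$

The two short-memory groups win at rates $3/8$ and $13/32$. The long-memory groups win at a rate of about $0.62$, which exactly offsets those losses.

The factor $3/4$ in Theorem 1 comes only from the opening turns. If $N^{2/3}$ extra traders always choose $+1$, then $b_0=-1$ with probability tending to one. A margin of order $N^{-1/4}$ absorbs their effect on $A_t$, and $W\to1/2$ in probability.

## 4. Number of memories needed

The two-memory populations of Refs. [2,3] always leave a gap, apart from finitely many compositions that we do not decide.

**Theorem 2.** Fix memories $m_1<m_2$ and strategy numbers $s_1,s_2\ge2$. Let $x$ be the fraction with memory $m_1$. There are a finite set $\mathcal E$ and a constant $c_0>0$, independent of $x$, such that $W\le\frac12-c_0$ as $N\to\infty$, for every $x\notin\mathcal E$ and every seed.

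*Proof.* Let $f$ and $g$ range over the finitely many values of $|G|$ for the two groups, and let $\kappa$ be the smallest positive value. Let $\mathcal E$ be the set of ratios $g/(f+g)$ with $f+g>0$. It contains 0 and 1. Let $d$ be the least distance between its points, and let $e$ be a point of $\mathcal E$ nearest to $x$. Take $\eta<\kappa|x-e|$.

Call a turn *null* if both current scores vanish, *loud* if $|\bar A|\ge\kappa d/2$, and *quiet* otherwise. If both scores are nonzero with the same sign, the turn is loud. At any other non-null turn,

$$|\bar A|=|xf-(1-x)g|=(f+g)\,\Big|x-\frac g{f+g}\Big| .$$

A quiet turn must therefore have $g/(f+g)=e$. So one and the same group fixes the sign of $A_t$ at every quiet turn: the first if $x>e$, the second if $x<e$. Call it the leader. A quiet turn lowers the absolute value of the leader's current score by one, and raises that of the other group by one. A null turn raises both.

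Let $n_0,n_q,n_l$ count the null, quiet and loud turns among the first $T$. The other group's scores can return to zero only at loud turns, so $n_0\le n_l+2^{m_2}$. The sum of the leader's absolute scores is nonnegative, so $n_q\le n_0+n_l$. Together these give $T\le4n_l+2^{m_2+1}$. Thus at least a quarter of all turns are loud in the long run, and we may take $c_0=\kappa d/16$. ∎

With three memories the gap becomes exponentially small in $s$, whatever the seed and the opening turns.

**Theorem 3.** Take memories 0, 1, 2, with $x_0\gamma_1=x_1\gamma_2=x_2+\delta$ and $x_2,\delta>0$. For every seed, as $N\to\infty$,

$$W\ge\frac12-\frac13\Big(\frac{15}{16}\Big)^s-\frac\delta2 .$$

*Proof.* Suppose the scores of memories 0 and 1 all vanish, as they do at $t=0$. If the next outcome repeats the last one, both short groups crowd on the following turn and outweigh the third. The outcome reverses, and their scores vanish again.

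This cannot continue forever. If it did, the outcomes would have period four, and the memory-2 scores would come to predict the repeat. At that turn this group alone has a nonzero mean choice, so it would make the repeat lose.

Hence at some turn with zero short-memory scores the outcome reverses. Up to an overall sign, the short groups then enter the cycle tabulated in Section 3. They never leave it, because their contribution $x_2+\delta$ exceeds anything the third group can supply.

Eventually the memory-2 scores predict all four outcomes of the cycle. Lemma 1(a) then gives $|\bar A_t|\le\delta+2x_2(15/16)^s$. Finally, $x_0,x_1>x_2$ implies $x_2<1/3$. ∎

## 5. Hierarchy of time horizons among traders

The constructions above use memory 0. For large $s$, the shortfall can be made arbitrarily small starting from any shortest memory, such as the value 3 of Ref. [2]. In this section $x_k$ denotes the fraction with memory $m_k$.

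**Theorem 4.** Let $N\to\infty$ and then $s\to\infty$, with any seed.

(a) For every $m_1\ge0$, $K\ge1$ and $\varepsilon>0$, there are memories $m_1<\dots<m_K$ such that

$$W\ge1-\frac32\sum_{k=1}^K2^{-k}x_k-2\varepsilon\tag{5.1}$$

whenever $x_k>\sum_{j>k}x_j$ for all $k$.

(b) For any two memories $m_1<m_2$, we have $W\le(5-3x_1)/8$ if $x_1>\frac12$, and $W\le3/8$ if $x_1<\frac12$.

As $x$ approaches $(\frac12,\frac14,\dots,2^{1-K},2^{1-K})$, the right side of (5.1) tends to $\frac12-4^{-K}-2\varepsilon$. Compared with Eq. (2.3), the shortfall thus falls by a factor approaching $4^{K-1}$ or more, where Eq. (1.1) allows $\sqrt K$.

For $K=2$ the two parts match. As $m_2\to\infty$, the winnings for $x_1>\frac12$ tend to exactly $(5-3x_1)/8$. The supremum over all two-memory populations with $x_1\ne\frac12$ is therefore $7/16$. In the same limit, Theorem 3 gives $1/2$ for three memories.

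*Proof.* Let $\sigma_k(t)\in\{0,\pm1\}$ be the sign of the current score of group $k$. By Lemma 1, $A_t$ differs from $\sum_kx_k\sigma_k(t)$ by an error that vanishes, uniformly in $t$, in the stated limit. Since $|A_t|=-b_tA_t$, up to this error

$$W=\tfrac12-\tfrac12\sum_kx_kL_k,\qquad L_k=\langle-b_t\sigma_k(t)\rangle .\tag{5.2}$$

Take averages over $T$ turns and omit terms $O(1/T)$. Let $p_k$ be the fraction of turns with $\sigma_k=0$, and $d_k$ the fraction with $b_t=-\sigma_k$. Put $\pi_k=T^{-1}\sum_\mu|v^{(k)}_\mu(T)|$.

The sum of absolute scores falls by one when $b_t=-\sigma_k$, and rises by one otherwise. Also, each occurrence of a string at score zero, after the first, follows a fall of that score to zero. Hence

$$\pi_k=1-2d_k,\qquad p_k\le d_k,\qquad L_k=p_k-\pi_k\le3d_k-1 .\tag{5.3}$$

(a) The condition on $x$ implies that $b_t=-\sigma_i(t)$ for the least $i$ with $\sigma_i(t)\ne0$, if there is one. We claim that if $m_{k+1}$ is large enough, given $m_1,\dots,m_k$, then

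$$\pi_{k+1}\ge1-p_k-\varepsilon .\tag{5.4}$$

We use the exponential-weights bound [16, Theorem 2.2], in the following form. Suppose $n$ experts issue forecasts in $[-1,1]$ for $\ell$ turns, and a forecast $y$ gains $b_ty$. Then a deterministic weighted average of the forecasts, with weights based on past gains, has total gain at least that of the best expert minus $\sqrt{2\ell\ln n}$. This holds for every outcome sequence.

Put $\ell=m_{k+1}-m_k$ and $D=\sum_{i\le k}2^{m_i}$, and consider a block of $\ell$ consecutive turns. An expert is a guess in $\{-\ell,\dots,\ell\}^D$ for the scores of groups $1,\dots,k$ at the start of the block. It updates its guess with the observed outcomes. It forecasts minus the sign of the first nonzero current score, or 0 if all $k$ vanish.

One expert starts from the true scores, truncated to $[-\ell,\ell]$. It reproduces $\sigma_1,\dots,\sigma_k$ throughout the block. Its gain is therefore at least the number of turns in the block with $\sigma_k\ne0$.

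The weighted forecast at position $r$ of the block is a function $f_r(\mu)\in[-1,1]$ of the last $m_{k+1}$ outcomes. This function is the same for every block. Put $f=\ell^{-1}\sum_rf_r$. Summing the bound over all starting times and dividing by $\ell T$ gives

$$\pi_{k+1}\ \ge\ \frac1T\sum_\mu f(\mu)\,v^{(k+1)}_\mu(T)\ =\ \frac1T\sum_{t<T}b_tf(\mu(t))\ \ge\ 1-p_k-\sqrt{\frac{2D\ln(2\ell+1)}{\ell}} .$$

Taking $\ell$ large proves (5.4).

Equations (5.3) and (5.4) give $2d_{k+1}\le d_k+\varepsilon$. Since $d_1\le\frac12$, it follows that $d_k\le2^{-k}+\varepsilon$. Thus $L_k\le3\cdot2^{-k}-1+3\varepsilon$, and (5.2) yields (5.1).

(b) The larger group determines the outcome whenever its current score is nonzero. Its scores therefore stay in $\{0,\pm1\}$, and it has $p=L=\frac12$.

Let $x_1>\frac12$. On the half of the turns with $\sigma_1=0$, either $\sigma_2=0$ or $b_t=-\sigma_2$. Thus $\frac12\le p_2+d_2\le2d_2$, and $b_t=\sigma_2$ on at most half of all turns. Hence $L_2\ge\frac14-\frac12=-\frac14$, and (5.2) gives $W\le(5-3x_1)/8$.

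Let $x_1<\frac12$. Each score of group 1 is a sum of scores of group 2, and so is bounded. Hence $\pi_1=0$ and $L_1=p_1\ge0$. This gives $W\le\frac12-\frac14x_2\le\frac38$. ∎

## 6. Conclusion

Traders with different memories can be so strongly anticorrelated that their crowds cancel to leading order. For every $s\ge2$, a suitable mixture of memories at most 7 reduces the fluctuations from order $N$ to order $\sqrt N$, and its winnings tend to $1/2$. Each of its groups would be crowded on its own. For large $s$, three memories suffice to approach $1/2$, while two unequal groups cannot exceed $7/16$.

These results concern large $N$ and do not give the curves for $N=101$ in Ref. [2]. Complete cancellation requires a tuned composition, and the memories and strategy numbers in Theorem 4(a) are very large. The least number of memories giving complete cancellation at fixed $s$ remains open.

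## References

1. D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997); **256**, 514 (1998).
2. N. F. Johnson, M. Hart, P. M. Hui and D. Zheng, *Trader dynamics in a model market*, cond-mat/9910072.
3. N. F. Johnson, P. M. Hui, D. Zheng and M. Hart, J. Phys. A **32**, L427 (1999).
4. N. F. Johnson and P. M. Hui, *Crowd-anticrowd theory of collective dynamics in competitive, multi-agent populations and networks*, cond-mat/0306516.
5. D. Challet, M. Marsili and Y.-C. Zhang, Physica A **276**, 284 (2000).
6. R. Manuca, Y. Li, R. Riolo and R. Savit, *The structure of adaptive competition in minority games*, adap-org/9811005.
7. R. Metzler, *Antipersistent binary time series*, cond-mat/0109243.
8. K. E. Mitman, S. C. Choe and N. F. Johnson, *Competitive advantage for multiple-memory strategies in an artificial market*, physics/0503031.
9. D. Challet, M. Marsili and R. Zecchina, Phys. Rev. Lett. **84**, 1824 (2000).
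10. A. C. C. Coolen, J. Phys. A **38**, 2311 (2005).
11. K. Wawrzyniak and W. Wiślicki, *Phenomenology of minority games in efficient regime*, arXiv:0907.3231.
12. K. Y. M. Wong, S. W. Lim and Z. Gao, *Effects of diversity on multi-agent systems: minority games*, cond-mat/0501333.
13. G. Reents, R. Metzler and W. Kinzel, Physica A **299**, 253 (2001).
14. H. Rajpal and D. Dhar, *Achieving perfect coordination amongst agents in the co-action minority game*, arXiv:1802.06770.
15. B. Efron, Ann. Math. Statist. **36**, 272 (1965).
16. N. Cesa-Bianchi and G. Lugosi, *Prediction, Learning, and Games* (Cambridge University Press, 2006).
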